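\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[A short proof of stability with local data]{A short proof of identifiability and logarithmic stability for a magnetic Schr\"odinger operator with local data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Potenciano-Machado's identifiability and stability theorems for a magnetic Schr\"odinger operator with bounded potentials in dimension $n\geq 3$, when the boundary cannot be accessed along a hyperplane. The solutions are built from an elementary $L^2$ Carleman inequality. The Hodge decomposition is replaced by Poincar\'e's formula for a mollified potential. The logarithmic estimates are obtained with explicit exponents.
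\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\geq3$ and let $\Omega$ be a bounded open subset of $\R^n$. A magnetic potential $A\in L^\infty(\Omega;\C^n)$ and an electric potential $q\in L^\infty(\Omega;\C)$ define an operator from $H^1(\Omega)$ to $H^{-1}(\Omega)$,
\begin{equation}\label{op}
\begin{aligned}
\cL_{A,q}u&=-(\nabla+iA)\cdot(\nabla+iA)u+qu\\
&=-\Delta u-i\diver(Au)-iA\cdot\nabla u+(A\cdot A+q)u,
\end{aligned}
\end{equation}
where the dot product is bilinear. We want to recover the potentials from measurements on a part $\Gamma=\partial\Omega\setminus\Gamma_0$ of the boundary, in the geometry
\begin{equation}\label{geom}
\Omega\subset\{x_n>0\},\qquad \Gamma_0=\partial\Omega\cap\{x_n=0\}.
\end{equation}
Condition \eqref{geom} is assumed throughout. The boundary may otherwise be arbitrary, and zero may be a Dirichlet eigenvalue. The measurements form the local Cauchy data set $C^\Gamma_{A,q}$. It consists of the pairs of Dirichlet and Neumann data on $\Gamma$ of the solutions of $\cL_{A,q}u=0$ that vanish on $\Gamma_0$.

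Adding to $A$ the gradient of a Lipschitz function that vanishes on $\partial\Omega$ does not change these data. The quantities to be recovered are therefore $q$ and the magnetic field $dA$, whose components are $\partial_jA^{(k)}-\partial_kA^{(j)}$. The next three theorems are the main results of Potenciano-Machado \cite{Po}. Our purpose is to give them a simpler proof.

\begin{thm}\label{T1}
Let $A_1,A_2\in L^\infty(\Omega;\C^n)$ and $q_1,q_2\in L^\infty(\Omega;\C)$ satisfy $C^\Gamma_{A_1,q_1}=C^\Gamma_{A_2,q_2}$. Then $dA_1=dA_2$ and $q_1=q_2$ in $\Omega$.
\end{thm}

The stability results involve a distance between Cauchy data sets and two classes of potentials, $\mathscr A(\Omega,M,s)$ and $\mathscr Q(\Omega,M,s)$. These are recalled in Section \ref{S2}. We write $\chi_\Omega f$ for $f$ extended by zero, and
\[
\delta=\dist\big(C^\Gamma_{A_1,q_1},C^\Gamma_{A_2,q_2}\big).
\]

\begin{thm}[Stability for the magnetic field]\label{T2}
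Let $M>0$ and $0<s<1/2$. Suppose that $\chi_\Omega A_j\in\mathscr A(\Omega,M,s)$ and $q_j\in L^\infty(\Omega)$ for $j=1,2$. There is a constant $C$, depending only on $n,\Omega,M,s$ and the norms $\|q_j\|_{L^\infty}$, such that $\delta\leq e^{-C}$ implies
\[
\|d(A_1-A_2)\|_{H^{-1}(\Omega)}\leq C\,|\log\delta|^{-s^2/(8n)}.
\]
\end{thm}

\begin{thm}[Stability for the electric potential]\label{T3}
Let $M>0$ and $0<s<1/2$. Suppose that $\chi_\Omega A_j\in\mathscr A(\Omega,M,s)$ and $\chi_\Omega q_j\in\mathscr Q(\Omega,M,s)$ for $j=1,2$. There is a constant $C$, depending only on $n,\Omega,M,s$, such that $\delta\leq e^{-C}$ implies
\[
\|q_1-q_2\|_{L^2(\Omega)}\leq C\,|\log\delta|^{-s^3/(144n^2)}.
\]
\end{thm}

In \cite{Po} the exponents are stated as $\lambda s^2/n$ and $\lambda s^3/n^2$, with $\lambda\in(0,1)$ universal; see Remark \ref{exponent}. When $\delta=0$ the right-hand sides are read as zero.

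The overall plan is that of \cite{KU,CP,Po}, combined as in \cite{Po} with Isakov's reflection \cite{Is}. Complex geometrical optics (CGO) solutions are inserted in an integral inequality to estimate $dA_1-dA_2$, and a change of gauge then isolates $q_1-q_2$. The simplifications are the following.

\begin{enumerate}
\item The CGO solutions of \cite{KU,CP,Po} rest on the Carleman estimate of Salo and Tzou \cite{ST} in negative Sobolev spaces. We need only the $L^2$ inequality, which follows from one commutator. Terms in divergence form are removed by the resolvent $(\tau^2-\Delta)^{-1}$. As a by-product, the remainder is the sum of an $H^2$ function and a much smaller $H^1$ function.
\item The stability proofs for $q$ in \cite{CP,Po} use a Hodge decomposition in $W^{1,p}$, followed by Morrey, Sobolev and interpolation inequalities. We mollify $A_1-A_2$ first and take the gauge function from Poincar\'e's formula. This function has a bounded gradient, so it can be absorbed into the operator. The two solutions can then be given opposite phases, which cancel exactly. The splitting in (1) controls the error made in mollifying.
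\item Only smooth phases occur, and the Fourier variable sits in the amplitude. There is no limiting phase to compare with, and the reflected terms are handled by one integration by parts.
\end{enumerate}

No result on inverse problems is assumed. Apart from basic Fourier and Hilbert space analysis, we use the interior $H^2$ estimate for the Laplacian, the Fredholm alternative and the fundamental solution of $\bar\partial$.

We now recall earlier work, beginning with full data. CGO solutions were introduced in this setting by Sylvester and Uhlmann \cite{SU}. Alessandrini \cite{Al} derived logarithmic stability from them, and Mandache \cite{Ma} showed that such a modulus is the best possible. With a magnetic potential, identifiability was proved by Sun \cite{Sun} under a smallness condition and by Nakamura, Sun and Uhlmann \cite{NSU} without it. The corresponding stability is due to Tzou \cite{Tz}. Krupchyk and Uhlmann \cite{KU} treated bounded potentials on arbitrary bounded open sets, and Caro and Pohjola \cite{CP} made their argument quantitative.

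For local data in the geometry \eqref{geom} and $A=0$, identifiability is due to Isakov \cite{Is} and stability to Heck and Wang \cite{HW}. Krupchyk, Lassas and Uhlmann \cite{KLU} extended the reflection argument to Lipschitz magnetic potentials. Liu and Yang \cite{LY} considered bounded magnetic potentials in a slab. For partial data without a flatness assumption we refer to \cite{KSU,DKSU,PRT}. The recent preprints \cite{UW,OA} use measurements on one boundary patch, but concern operators without a magnetic term.

Section \ref{S2} fixes the notation. Theorems \ref{T2}, \ref{T3} and \ref{T1} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Preliminaries: definitions and notation}\label{S2}

The definitions of the data and of the admissible classes are those of \cite{Po}. Let $H^1(\Omega,\Gamma)$ be the closure in $H^1(\Omega)$ of the functions in $C^\infty(\overline\Omega)$ that vanish on $\Gamma_0$. Let $X=H^1(\Omega,\Gamma)/H^1_0(\Omega)$, with the quotient norm, and let $[u]$ be the class of $u$. For an open set $U$ put
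\[
b^U_{A,q}(u,v)=\int_U(\nabla u+iAu)\cdot(\nabla v-iAv)+quv .
\]
Then $\cL_{A,q}u=0$ in $U$ means that $b^U_{A,q}(u,\cdot)$ vanishes on $H^1_0(U)$. Similarly, $\cL_{-A,q}v=0$ in $U$ means that $b^U_{A,q}(\cdot,v)$ vanishes there.

A solution $u\in H^1(\Omega,\Gamma)$ of $\cL_{A,q}u=0$ defines $N_{A,q}u\in X^*$ by $\langle N_{A,q}u,[v]\rangle=b^\Omega_{A,q}(u,v)$. (In \cite{Po} the function $v$ is conjugated, which affects no norm.) The set $C^\Gamma_{A,q}$ is the linear space of all the pairs $([u],N_{A,q}u)$. With $C_j=C^\Gamma_{A_j,q_j}$, the distance is
\[
\dist(C_1,C_2)=\max_{j\neq k}\ \sup_{\substack{(f,g)\in C_j\\ \|f\|_X=1}}\ \inf_{(\tilde f,\tilde g)\in C_k}\big(\|f-\tilde f\|_X+\|g-\tilde g\|_{X^*}\big).
\]

The classes $\mathscr A(\Omega,M,s)$ and $\mathscr Q(\Omega,M,s)$ consist of the vector fields and the functions $f$ on $\R^n$, respectively, that are supported in $\overline\Omega$ and satisfy
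\[
\|f\|_{L^\infty}+\|f\|_{L^2}+\sup_{y\neq0}|y|^{-s}\|f(\cdot+y)-f\|_{L^2}\leq M .
\]

\subsection*{Reflection}
For $x=(x',x_n)$ write $x^*=(x',-x_n)$, also for complex vectors. For a scalar function write $u^*(x)=u(x^*)$. We call $u$ even if $u^*=u$ and odd if $u^*=-u$. Extend the potentials by zero to the upper half-space, and then to $\R^n$ by
\begin{equation}\label{sym}
A_j(x^*)=A_j(x)^*,\qquad q_j(x^*)=q_j(x).
\end{equation}
From now on
\[
A=A_1-A_2,\qquad q=q_1-q_2
\]
denote the differences of the extended potentials. Fix $R\geq1$ with $\overline\Omega\subset\{|x|<R\}$, and set $B_k=\{|x|<kR\}$ and $B=B_3$. Any pair of potentials with the symmetry \eqref{sym} has a form that satisfies $b^B(u^*,v^*)=b^B(u,v)$. Hence reflection preserves its solutions in $B$.

Unless we say otherwise, the constants $C$ and $\eps_0\in(0,1]$ depend only on $n$, $\Omega$ and upper bounds for the $L^\infty$ norms of the potentials. They may change from line to line. In the proofs of Theorems \ref{T2} and \ref{T3} they also depend on $M$ and $s$.

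\subsection*{Mollification}
Let $\eta\geq0$ be smooth and radial, with integral one and support in the unit ball. For $0<\eps\leq1$ set $S_\eps f=f*\eps^{-n}\eta(\cdot/\eps)$ and
\[
\omega_f(\eps)=\sup_{|y|\leq\eps}\|f(\cdot+y)-f\|_{L^2(\R^n)},\qquad
\omega(\eps)=\eps+\omega_{A_1}(\eps)+\omega_{A_2}(\eps).
\]
Then $\|f-S_\eps f\|_{L^2}\leq\omega_f(\eps)$ and $|\partial^\alpha S_\eps f|\leq C_\alpha\eps^{-|\alpha|}\|f\|_{L^\infty}$. The functions $\omega$ and $\omega_q$ are nondecreasing, are bounded by $C$, and tend to zero with $\eps$. Each extended potential is the sum of its extension by zero and the mirror image of that extension. Thus $\omega(\eps)\leq C\eps^s$ in Theorems \ref{T2} and \ref{T3}, and $\omega_q(\eps)\leq C\eps^s$ in Theorem \ref{T3}.

We will estimate the Fourier transform $\widehat f(\xi)=\int fe^{i\xi\cdot x}dx$ on the set
\[
\Xi_\eps=\{\xi\in\R^n:\ |\xi'|\geq\eps,\ |\xi|\leq2/\eps\}.
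\]

\begin{lem}\label{inv}
Let $f$ be $dA$ or $q$. Suppose that $|\widehat f(\xi)|\leq\sigma(1+|\xi|)$ on $\Xi_\eps$, where $0<\eps\leq1$ and $\sigma\geq\eps$. Then $\|S_\kappa f\|_{L^\infty}\leq C\sigma\kappa^{-n-2}$ for $0<\kappa\leq1$.
\end{lem}

\begin{proof}
In both cases $|\widehat f|+|\nabla\widehat f|\leq C(1+|\xi|)$. If $|\xi|\leq1/\eps$, then $\xi$ is within distance $\eps$ of $\Xi_\eps$, so $|\widehat f(\xi)|\leq C\sigma(1+|\xi|)$. If $|\xi|>1/\eps$, then $|\widehat f(\xi)|\leq C\eps(1+|\xi|)^2$. Therefore
\[
\|S_\kappa f\|_{L^\infty}\leq C\sigma\int|\widehat\eta(\kappa\xi)|(1+|\xi|)^2d\xi\leq C\sigma\kappa^{-n-2}.\qedhere
\]
\end{proof}

\section{Stability for the magnetic field}\label{S3}

\subsection{CGO solutions}

In this subsection $W$ is a bounded vector field and $V$ is a bounded function on $B$. For a unit vector $\mu\in\R^n$ and $\tau\geq1$ we use the norms
\[
\|u\|_{k,\mu}=\sum_{|\alpha|\leq k}\tau^{-|\alpha|}\|e^{-\tau\mu\cdot x}\partial^\alpha u\|_{L^2(B)} .
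\]
The next lemma refines \cite[Proposition 2.3]{KU} by splitting the solution into two parts. The convexified weight in its proof comes from \cite{KSU,DKSU}. For other Carleman estimates with sources in divergence form, see \cite{IP,ST}.

\begin{lem}\label{solve}
Let $\tau\geq C$, $f\in L^2(B)$ and $F\in L^2(B;\C^n)$. Then the equation $\cL_{W,V}r=f+\diver F$ in $B$ has a solution $r=r'+r''$ with
\[
\tau\|r'\|_{1,\mu}+\|r''\|_{2,\mu}\leq C\big(\tau^{-1}\|f\|_{0,\mu}+\|F\|_{0,\mu}\big).
\]
\end{lem}

\begin{proof}
Let $t=\mu\cdot x$ and $\varphi=\tau t+Kt^2/2$, where $K\geq1$ and $\tau\geq8RK$. Then $\tau/2\leq\varphi'\leq3\tau/2$ on $B_4$. Write $\|\cdot\|_k$ for the norm $\|\cdot\|_{k,\mu}$ with $e^{-\varphi}$ in place of $e^{-\tau t}$. Until $K$ is chosen, all constants are independent of $K$.

\emph{Sources in $L^2$.} Let $v\in C_0^\infty(B_4)$ and $z=e^\varphi v$. Then $e^\varphi\Delta v=Pz-Qz$, where $P=\Delta+\varphi'^2$ is symmetric and $Q=2\varphi'\partial_t+K$ is skew-symmetric. Since $[P,Q]=4K(\partial_t^2-\varphi'^2)$,
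\[
\|e^\varphi\Delta v\|_{L^2}^2\geq-([P,Q]z,z)_{L^2}\geq4K\|\varphi'z\|_{L^2}^2\geq K\tau^2\|e^\varphi v\|_{L^2}^2 .
\]
Given $g\in L^2(B)$, extended by zero, apply the Riesz theorem to the functional $e^\varphi\Delta v\mapsto-\int gv$. This gives a function $Gg$, linear in $g$, with
\[
-\Delta Gg=g\ \text{ in }B_4,\qquad\|e^{-\varphi}Gg\|_{L^2(B_4)}\leq K^{-1/2}\tau^{-1}\|g\|_0 .
\]
By scaling, the interior $H^2$ estimate reads
\[
\sum_{|\alpha|\leq2}\tau^{-|\alpha|}\|\partial^\alpha u\|_{L^2(B(x,1/\tau))}\leq C\|u\|_{L^2(B(x,2/\tau))}+C\tau^{-2}\|\Delta u\|_{L^2(B(x,2/\tau))}.
\]
For $x\in B$, the oscillation of $\varphi$ on $B(x,2/\tau)$ is at most $6$. Summing squares over a cover of $B$ with bounded overlap, we get
\begin{equation}\label{G}
\|Gg\|_2\leq CK^{-1/2}\tau^{-1}\|g\|_0 .
\end{equation}

\emph{Sources in divergence form.} Extend $F$ by zero and put
\[
h=(\tau^2-\Delta)^{-1}\diver(e^{-\varphi}F)\ \text{ on }\R^n,\qquad r'=e^\varphi h .
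\]
Plancherel's theorem gives $\tau\|h\|_{L^2}+\|\nabla h\|_{L^2}\leq2\|F\|_0$. Hence $\tau\|r'\|_1\leq C\|F\|_0$. Moreover,
\[
e^{-\varphi}(\diver F+\Delta r')=\nabla\varphi\cdot e^{-\varphi}F+2\nabla\varphi\cdot\nabla h+(\tau^2+\varphi'^2+K)h ,
\]
so $g=f+\diver F+\Delta r'$ lies in $L^2(B)$, with $\|g\|_0\leq\|f\|_0+C\tau\|F\|_0$. Set $r''=Gg$ and $T(f,F)=r'+r''$. Then $T$ is linear and $-\Delta T(f,F)=f+\diver F$ in $B$. Give pairs the norm $|(f,F)|=\tau^{-1}\|f\|_0+\|F\|_0$. By \eqref{G},
\begin{equation}\label{T}
\tau\|r'\|_1+K^{1/2}\|r''\|_2\leq C|(f,F)| .
\end{equation}
In particular $\|T(f,F)\|_1\leq CK^{-1/2}|(f,F)|$.

\emph{Lower order terms.} By \eqref{op}, the difference $\cL_{W,V}u+\Delta u$ is the source associated with the pair
\[
Zu=\big(-iW\cdot\nabla u+(W\cdot W+V)u,\ -iWu\big),
\]
and $|Zu|\leq C\|u\|_1$. Fix $K$ so large that $ZT$ has norm at most $1/2$. Then $r=T(1+ZT)^{-1}(f,F)$ solves the equation. The bound follows from \eqref{T}, because the weights $e^{-\varphi}$ and $e^{-\tau t}$ are comparable on $B$ once $K$ is fixed.
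\end{proof}

From here on the parameters are linked by
\[
\tau=\eps^{-4},\qquad0<\eps\leq\eps_0 .
\]
Let $\zeta=\mu+i\nu$ with $\mu,\nu\in\R^n$ orthonormal. For a bounded vector field $Y$ supported in $B_1$, define
\begin{equation}\label{Phi}
\Phi_Y(x)=\frac1{2\pi i}\int_{\R^2}\frac{\zeta\cdot S_\eps Y(x-y_1\mu-y_2\nu)}{y_1+iy_2}\,dy .
\end{equation}
The kernel $1/(2\pi(y_1+iy_2))$ is locally integrable and is a fundamental solution of $\partial_{y_1}+i\partial_{y_2}$. Hence $\Phi_Y$ is smooth and
\begin{equation}\label{transport}
\zeta\cdot\nabla\Phi_Y=-i\zeta\cdot S_\eps Y,\qquad|\partial^\alpha\Phi_Y|\leq C\eps^{-|\alpha|}\quad(|\alpha|\leq2).
\end{equation}
The function $\Phi_Y$ is linear in $Y$, and it is unchanged when $\zeta$ is replaced by $-\zeta$.

We mollify in the transport equation as in \cite{KU}, and use the freedom to multiply the amplitude by a function killed by $\zeta\cdot\nabla$ as in \cite{DKSU}. Note that $Y$ need not equal $W$.

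\begin{prop}\label{cgo}
Let $\xi\in\R^n$ be orthogonal to $\mu$ and $\nu$, with $|\xi|\leq2/\eps$. Then $\cL_{W,V}u=0$ has a solution in $H^1(B)$ of the form
\[
u=u_0+r'+r'',\qquad u_0=e^{\tau\zeta\cdot x+\Phi_Y+i\xi\cdot x},
\]
where $\|u_0\|_{2,\mu}\leq C$ and
\[
\tau\|r'\|_{1,\mu}+\|r''\|_{2,\mu}\leq C\big(\eps+\|W-S_\eps Y\|_{L^2(B)}\big).
\]
\end{prop}

\begin{proof}
Put $W^\sharp=S_\eps Y$ and $a=e^{\Phi_Y+i\xi\cdot x}$. Then $|\partial^\alpha a|\leq C\eps^{-|\alpha|}$ for $|\alpha|\leq2$, which gives the bound for $u_0$. Since $\zeta\cdot\zeta=0$ and $\zeta\cdot(\nabla+iW^\sharp)a=0$, we have $\cL_{W^\sharp,0}u_0=e^{\tau\zeta\cdot x}\cL_{W^\sharp,0}a$. Thus $\cL_{W,V}u_0=f+\diver F$, where
\begin{align*}
f&=e^{\tau\zeta\cdot x}\cL_{W^\sharp,0}a-i(W-W^\sharp)\cdot\nabla u_0+(W\cdot W-W^\sharp\cdot W^\sharp+V)u_0,\\
F&=-i(W-W^\sharp)u_0 .
\end{align*}
As $|\cL_{W^\sharp,0}a|\leq C\eps^{-2}$, we obtain
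\[
\tau^{-1}\|f\|_{0,\mu}+\|F\|_{0,\mu}\leq C\big(\tau^{-1}\eps^{-2}+\|W-W^\sharp\|_{L^2(B)}\big).
\]
Now apply Lemma \ref{solve} to $(-f,-F)$.
\end{proof}

\subsection{The integral inequality}

We include the change of gauge from the start. Let $\psi\in C_0^\infty(B)$ be even, and put $E=A-\nabla\psi$ and $J(u,v)=u\nabla v-v\nabla u$. Define
\begin{equation}\label{I}
\begin{aligned}
I_\psi(u,v)&=b^B_{A_1,q_1}(u,v)-b^B_{A_2+\nabla\psi,q_2}(u,v)\\
&=\int_BiE\cdot J(u,v)+\big(E\cdot(A_1+A_2+\nabla\psi)+q\big)uv .
\end{aligned}
\end{equation}
The following lemma is the local form of \cite[Proposition 2.1 and Lemma 5.1]{CP}, which is also used in \cite{Po}.

\begin{lem}\label{bdry}
Let $u,v\in H^1(B)$ satisfy $\cL_{A_1,q_1}u=0$ and $\cL_{-A_2-\nabla\psi,q_2}v=0$ in $B$, with $v$ odd. Then
\[
|I_\psi(u,v)|\leq C\delta\,\|u\|_{H^1(B)}\|v\|_{H^1(B)},
\]
where $C$ also depends on a bound for $\|\psi\|_{W^{1,\infty}}$.
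\end{lem}

\begin{proof}
Write $b_j=b_{A_j,q_j}$. We have $b^B_{A_2+\nabla\psi,q_2}(f,g)=b_2^B(e^{i\psi}f,e^{-i\psi}g)$ for all $f,g\in H^1(B)$. So the odd function $\tilde v=e^{-i\psi}v$ solves $\cL_{-A_2,q_2}\tilde v=0$. Both $v-\tilde v$ and $e^{i\psi}u-u$ lie in $H^1_0(B)$, whence
\[
I_\psi(u,v)=b_1^B(u,v)-b_2^B(e^{i\psi}u,\tilde v)=b_1^B(u,\tilde v)-b_2^B(u,\tilde v)=I_0(u,\tilde v).
\]
We may therefore assume $\psi=0$. Let $U=u-u^*$. Since $v$ is odd, the symmetry \eqref{sym} gives
\[
I_0(u,v)=\tfrac12I_0(U,v)=b_1^\Omega(U,v)-b_2^\Omega(U,v).
\]
The functions $U$ and $v$ belong to $H^1(\Omega,\Gamma)$, because their mollifications are smooth and odd.

For any solution $z\in H^1(\Omega,\Gamma)$ of $\cL_{A_2,q_2}z=0$,
\[
b_1^\Omega(U,v)-b_2^\Omega(U,v)=\langle N_{A_1,q_1}U-N_{A_2,q_2}z,[v]\rangle+b_2^\Omega(z-U,v).
\]
By the equation for $v$, the last term depends only on $[z-U]$. It is thus at most $C\|[z-U]\|_X\|v\|_{H^1(\Omega)}$ in modulus. If $[U]\neq0$, taking the infimum over $z$ gives the bound $C\delta\|U\|_{H^1(\Omega)}\|v\|_{H^1(\Omega)}$, as required.

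If $[U]=0$, apply this bound to $U+tU^\circ$ and let $t\to0$. Here $U^\circ\in H^1(\Omega,\Gamma)$ is any solution of $\cL_{A_1,q_1}U^\circ=0$ with $[U^\circ]\neq0$. Such a solution exists. Indeed, the classes of solutions have finite codimension in $X$ by the Fredholm alternative, and $X$ has infinite dimension because the odd harmonic polynomials inject into it.
\end{proof}

\subsection{Odd solutions and their products}

Fix $\xi\in\Xi_\eps$. Let $\mu$ be any unit vector orthogonal to $\xi$ and $e_n$; one exists because $n\geq3$. Following \cite{Is}, take
\begin{equation}\label{nu}
\nu=\pm\frac1{|\xi|}\Big(-\xi_n\frac{\xi'}{|\xi'|},\,|\xi'|\Big),\qquad\zeta=\mu+i\nu .
\end{equation}
Then $\xi,\mu,\nu$ are mutually orthogonal, $\mu_n=0$ and $|\nu_n|\geq\eps^2/2$.

Suppose that an even $\psi\in C_0^\infty(B)$ and a field $Y\in\{A_1,A_2\}$ satisfy
\begin{equation}\label{hyp}
\|\psi\|_{W^{1,\infty}}\leq C,\qquad\|A_2+\nabla\psi-S_\eps Y\|_{L^2(B)}\leq C\omega(\eps).
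\end{equation}
For the magnetic field we will take $\psi=0$ and $Y=A_2$. For the electric potential we will take $Y=A_1$.

Proposition \ref{cgo} gives solutions of $\cL_{A_1,q_1}u=0$ and $\cL_{-A_2-\nabla\psi,q_2}w=0$ in $B$ with leading terms
\[
u_0=e^{\tau\zeta\cdot x+\Phi_{A_1}+i\xi\cdot x},\qquad w_0=e^{-\tau\zeta\cdot x-\Phi_Y}.
\]
For $w$ we have used it with $(-\zeta,-Y,0)$ in place of $(\zeta,Y,\xi)$. The function $v=w-w^*$ is an odd solution of the second equation. Set
\[
p=u_0w_0=e^{\Phi_{A_1-Y}+i\xi\cdot x},\qquad\tilde p=u_0w_0^*=e^{2i\tau\nu_nx_n}\,e^{\Phi_{A_1}-\Phi_Y^*+i\xi\cdot x}.
\]
Both $p$ and $\tilde p$ are bounded by $C$.

\begin{lem}\label{prod}
Under \eqref{hyp}, the following hold.
\begin{itemize}
\item[(a)] $|I_\psi(u,v)|\leq C\delta e^{C\tau}$.
\item[(b)] Up to errors of norm at most $C\omega(\eps)$ in $L^1(B)$,
\[
uv=p-\tilde p,\qquad\tau^{-1}J(u,v)=-2\zeta p+(\zeta+\zeta^*)\tilde p .
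\]
\item[(c)] $J(u,v)=J_1+J_2$, with $\|J_1\|_{W^{1,1}(B)}\leq C\tau^2$ and $\|J_2\|_{L^1(B)}\leq C\omega(\eps)$.
\item[(d)] If $f$ is bounded and supported in $B_1$, then
\[
\Big|\int f\tilde p\,\Big|\leq C\big(\eps\|f\|_{L^\infty}+\omega_f(\eps)\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
Since $\mu_n=0$, reflection preserves the norms $\|\cdot\|_{k,-\mu}$. Thus $u=u_0+r'+r''$ and $v=w_0-w_0^*+\rho'+\rho''$, where
\begin{equation}\label{rem}
\tau\|r'\|_{1,\mu}+\|r''\|_{2,\mu}+\tau\|\rho'\|_{1,-\mu}+\|\rho''\|_{2,-\mu}\leq C\omega(\eps).
\end{equation}
In particular the $H^1(B)$ norms of $u$ and $v$ are at most $Ce^{C\tau}$, and (a) follows from Lemma \ref{bdry}.

The weights cancel in products, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\begin{aligned}
\|fg\|_{L^1(B)}+\tau^{-1}\|J(f,g)\|_{L^1(B)}&\leq C\|f\|_{1,\mu}\|g\|_{1,-\mu},\\
\|J(f,g)\|_{W^{1,1}(B)}&\leq C\tau^2\|f\|_{2,\mu}\|g\|_{2,-\mu}.
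\end{aligned}
\end{equation}
By \eqref{rem} and \eqref{CS}, we may drop the remainders in (b). The logarithmic gradients of $u_0$, $w_0$ and $w_0^*$ are $\tau\zeta$, $-\tau\zeta$ and $-\tau\zeta^*$, up to errors $O(1/\eps)$. This proves (b).

For (c), take $J_1=J(u-r',v-\rho')$ and $J_2=J(r',v)+J(u-r',\rho')$, and use \eqref{rem} and \eqref{CS} again.

For (d), replace $f$ by $S_\eps f$ at a cost of $C\omega_f(\eps)$. One integration by parts in $x_n$ bounds the new integral by $C\|f\|_{L^\infty}/(\eps\tau|\nu_n|)\leq C\eps\|f\|_{L^\infty}$.
\end{proof}

\subsection{A Fourier estimate for the magnetic field}

\begin{prop}\label{FA}
For $0<\eps\leq\eps_0$ and $\xi\in\Xi_\eps$,
\[
|\widehat{dA}(\xi)|\leq C|\xi|\big(\omega(\eps)+\delta e^{C\eps^{-4}}\big).
\]
\end{prop}

\begin{proof}
Take $\psi=0$ and $Y=A_2$, and put $\sigma=\omega(\eps)+\delta e^{C\tau}$. Divide \eqref{I} by $\tau$. The terms containing $uv$ are then $O(1/\tau)$. Parts (a), (b) and (d) of Lemma \ref{prod} give $|\int\zeta\cdot A\,p|\leq C\sigma$. Replacing $A$ by $S_\eps A$, we get
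\begin{equation}\label{nl}
\Big|\int\zeta\cdot S_\eps A\ e^{\Phi_A}e^{i\xi\cdot x}dx\Big|\leq C\sigma .
\end{equation}

The factor $e^{\Phi_A}$ can be deleted, as observed by Eskin and Ralston \cite{ER}; see also \cite[Proposition 3.3]{KU}. To see this, note that \eqref{transport} gives
\[
\zeta\cdot S_\eps A\,(e^{\Phi_A}-1)=i\zeta\cdot\nabla(e^{\Phi_A}-1-\Phi_A).
\]
Consider a plane parallel to $\mu$ and $\nu$. On it $e^{i\xi\cdot x}$ is constant, and $\Phi_A=O(|x|^{-1})$ at infinity by \eqref{Phi}. So $e^{\Phi_A}-1-\Phi_A=O(|x|^{-2})$. By the divergence theorem on large discs, the left-hand side integrates to zero over the plane.

Deleting the factor in \eqref{nl} and replacing $S_\eps A$ by $A$, we find $|\zeta\cdot\widehat A(\xi)|\leq C\sigma$. The two signs in \eqref{nu} yield $|\mu\cdot\widehat A(\xi)|+|\nu\cdot\widehat A(\xi)|\leq C\sigma$. An orthonormal basis of $\{\xi,e_n\}^\perp$, together with $\nu$, is an orthonormal basis of $\xi^\perp$. Hence $|\widehat{dA}(\xi)|=|\xi\wedge\widehat A(\xi)|\leq C|\xi|\sigma$.
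\end{proof}

\subsection{Proof of Theorem \ref{T2}}

The case $\delta=0$ is covered by Theorem \ref{T1}, whose proof does not use the stability theorems. So let $\delta>0$ and assume that $L=|\log\delta|$ is large. In Proposition \ref{FA} choose $\eps$ so that the exponent $C\eps^{-4}$ equals $L/2$. Then
\[
|\widehat{dA}(\xi)|\leq C|\xi|\big(\eps^s+e^{-L/2}\big)\leq C|\xi|L^{-s/4}\qquad\text{on }\Xi_\eps .
\]
Lemma \ref{inv} now gives
\begin{equation}\label{curl}
\|S_\kappa dA\|_{L^\infty}\leq C\kappa\qquad\text{for}\quad\kappa=L^{-s/(4(n+3))}.
\end{equation}
Consequently
\[
\|dA\|_{H^{-1}(\Omega)}\leq C\|S_\kappa dA\|_{L^\infty}+C\|A-S_\kappa A\|_{L^2}\leq C\kappa^s .
\]
Since $n+3\leq2n$, we have $\kappa^s\leq L^{-s^2/(8n)}$. \qed

\section{Stability for the electric potential}\label{S4}

In the uniqueness proof of \cite{KU}, Poincar\'e's lemma is applied to a closed form. We apply its integral formula to the smooth form $S_\kappa A$, which is only nearly closed.

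\begin{lem}\label{gauge}
Let $0<\kappa\leq1$. There is an even function $\psi\in C_0^\infty(B)$ with
\[
\|S_\kappa A-\nabla\psi\|_{L^\infty}\leq C\|S_\kappa dA\|_{L^\infty}.
\]
\end{lem}

\begin{proof}
Write $H=S_\kappa A$ and $\gamma=\|dH\|_{L^\infty}$. The function $\psi_0(x)=\int_0^1x\cdot H(tx)\,dt$ is smooth, and it is even by \eqref{sym}. Differentiating it and using $H(x)=\int_0^1\frac d{dt}(tH(tx))\,dt$, we find
\[
\partial_j\psi_0(x)-H_j(x)=\sum_k\int_0^1t\,x_k\,(\partial_jH_k-\partial_kH_j)(tx)\,dt .
\]
So $|\nabla\psi_0-H|\leq C\gamma$ on $B$. On the connected shell $B\setminus B_2$ we have $H=0$, and hence $|\psi_0-c|\leq C\gamma$ there for some constant $c$. Take a fixed radial $\chi\in C_0^\infty(B)$ equal to $1$ on $B_2$, and put $\psi=\chi(\psi_0-c)$. Then
\[
\nabla\psi-H=\chi(\nabla\psi_0-H)+(\psi_0-c)\nabla\chi ,
\]
and both terms are bounded by $C\gamma$.
\end{proof}

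\subsection{A Fourier estimate for the electric potential}

In the next statement $C$ and $\eps_0$ also depend on $C_1$.

\begin{prop}\label{Fq}
Let $0<\eps\leq\eps_0$ and $\kappa=\eps^9$, and suppose that $\|S_\kappa dA\|_{L^\infty}\leq C_1\kappa$. Then, for $\xi\in\Xi_\eps$,
\[
|\widehat q(\xi)|\leq C\big(\omega(\eps)+\omega_q(\eps)+\delta e^{C\eps^{-4}}\big).
\]
\end{prop}

\begin{proof}
Take $\psi$ from Lemma \ref{gauge}. Then $\|\psi\|_{W^{1,\infty}}\leq C$. The field
\[
E=(A-S_\kappa A)+(S_\kappa A-\nabla\psi)
\]
satisfies $\|E\|_{L^\infty}\leq C$ and $\|E\|_{L^2}\leq C\omega(\kappa)\leq C\omega(\eps)$. Since $A_2+\nabla\psi=A_1-E$, condition \eqref{hyp} holds with $Y=A_1$. For this choice the phases cancel, and $p=e^{i\xi\cdot x}$.

We examine the three terms of \eqref{I}. Using Lemma \ref{prod}(c) and the symmetry of $S_\kappa$, write the first as
\[
\int_BE\cdot J(u,v)=\int_BE\cdot J_2+\int_B(S_\kappa A-\nabla\psi)\cdot J_1+\int_{B_1}A\cdot(J_1-S_\kappa J_1).
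\]
We have $\|J_1-S_\kappa J_1\|_{L^1(B_1)}\leq\kappa\|\nabla J_1\|_{L^1(B)}$ and $\kappa\tau^2=\eps$. Hence
\[
\Big|\int_BE\cdot J(u,v)\Big|\leq C\omega(\eps)+C\kappa\tau^2\leq C\omega(\eps).
\]
For the second term, Lemma \ref{prod}(b) gives
\[
\Big|\int_BE\cdot(A_1+A_2+\nabla\psi)\,uv\Big|\leq C\|E\|_{L^1(B)}+C\omega(\eps)\leq C\omega(\eps).
\]
For the third, parts (b) and (d) give
\[
\Big|\int_Bq\,uv-\widehat q(\xi)\Big|\leq C\big(\omega(\eps)+\omega_q(\eps)\big).
\]
The proposition now follows from part (a).
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Again we may assume that $\delta>0$ and that $L=|\log\delta|$ is large. Take $\kappa$ from \eqref{curl} and apply Proposition \ref{Fq} with
\[
\eps=\kappa^{1/9}=L^{-s/(36(n+3))}.
\]
For large $L$ we have $C\eps^{-4}\leq L/2$, so $|\widehat q|\leq C\eps^s$ on $\Xi_\eps$. Let $\ell=\eps^{s/(n+3)}$. Lemma \ref{inv} gives $\|S_\ell q\|_{L^\infty}\leq C\ell$, and therefore
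\[
\|q\|_{L^2(\Omega)}\leq C\|S_\ell q\|_{L^\infty}+\omega_q(\ell)\leq C\ell^s=CL^{-s^3/(36(n+3)^2)}.
\]
Since $n+3\leq2n$, this is at most $CL^{-s^3/(144n^2)}$. \qed

\begin{rem}\label{exponent}
Lemma \ref{prod}(c) is what gives the exponent of Theorem \ref{T3} in the form stated in \cite{Po}. In the arXiv version of that paper, the last step takes $\lambda=\theta/30$ with $\theta<2/n$, so $\lambda$ depends on $n$. Also, the high-frequency term in that step equals $\tau^{-2s^2/((n+s)(s+2))}$ but is recorded as $\tau^{-4s/((n+s)(s+2))}$. As far as we can see, the argument written there yields an exponent of order $s^4/n^3$, as does the full data estimate of \cite{CP}.
\end{rem}

\section{Identifiability of the magnetic field and the electric potential}\label{S5}

\subsection{Proof of Theorem \ref{T1}}

Here $\delta=0$. Propositions \ref{FA} and \ref{Fq} require only that the potentials be bounded. Every $\xi$ with $\xi'\neq0$ belongs to $\Xi_\eps$ for all small $\eps$, and such $\xi$ are dense in $\R^n$.

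Letting $\eps\to0$ in Proposition \ref{FA} gives $\widehat{dA}=0$, so $dA=0$ in $\R^n$. The hypothesis of Proposition \ref{Fq} then holds for every $\eps$, with $C_1=1$. Letting $\eps\to0$ there gives $\widehat q=0$. Restricting to $\Omega$, we obtain $dA_1=dA_2$ and $q_1=q_2$. \qed

\end{document}
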